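\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,times}
\usepackage{hyperref}

\newcommand{\Qu}{{\mathbb H}}
\renewcommand{\phi}{\varphi}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Generic simplicity of Dirac eigenvalues]
{A short proof that Dirac eigenvalues on three-manifolds are generically simple}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Dahl's theorem that the Dirac spectrum of a closed
spin three-manifold is simple for a generic metric. One pointwise argument
splits every multiple eigenvalue, including zero, so that neither Maier's
theorem on harmonic spinors nor analytic perturbation theory is needed.
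\end{abstract}

\maketitle

\section{Introduction}

Round spheres, flat tori and other very symmetric spaces have Dirac
eigenvalues of large multiplicity. Dahl \cite{dahl} showed that in dimension
three this behaviour is exceptional, and the aim of this note is a simpler
proof of his result.

\begin{thm}[Dahl]
The Dirac spectrum of a closed spin three-manifold is simple for a generic
choice of metric.
\end{thm}

Let $M$ be a closed three-manifold with a fixed spin structure. We take $M$ to
be connected, as is implicit in \cite{dahl}; see Remark~\ref{remark} for the
disconnected case. For a metric $g$ the spinor bundle $\Sigma M$ is a
quaternionic line bundle. Quaternions act from the right and commute with
Clifford multiplication, with the connection $\nabla$, and with the Dirac
operator $D=D_g$. The multiplicity of an eigenvalue $\lambda$ is the dimension
over $\Qu$ of its eigenspace $E_\lambda$, and $\lambda$ is \emph{simple} if this
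dimension is one. We write $\la\cdot,\cdot\ra$ for the \emph{real} inner product
on $\Sigma M$, so that
$$
\la X\cdot\phi,\phi\ra=0,\qquad \la\phi q,\psi q\ra=|q|^2\la\phi,\psi\ra
\qquad (X\in TM,\ q\in\Qu).
$$

We use two standard analytic facts. First, $D$ is self-adjoint in $L^2$ with
domain the Sobolev space $H^1$, and has compact resolvent and smooth
eigenspinors \cite{lawson-michelsohn}. Second, unique continuation holds: on a
connected manifold, a solution of $D\phi=\lambda\phi$ which vanishes on a
non-empty open set vanishes everywhere \cite{aronszajn},
\cite[Chapter~8]{booss}.

Let $R(M)$ be the space of smooth metrics on $M$, and let $S(M)$ consist of
those for which every Dirac eigenvalue is simple. In precise form the result is
as follows.

\begin{thm}\label{Mainthm}
The set $S(M)$ is an intersection of countably many subsets of $R(M)$, each of
which is open in the $C^1$-topology and dense in the $C^\infty$-topology. In
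particular $S(M)$ is residual in the $C^r$-topology for every
$1\leq r\leq\infty$.
\end{thm}

Residuality for $r=1$ is \cite[Theorem~1.2]{dahl}. The proof there has two
parts. Non-zero eigenvalues are split inductively by conformal deformations,
using analytic families of eigenspinors. Canzani \cite{canzani} extended this
part to other conformally covariant operators. Conformal deformations preserve
the dimension of the kernel, so the eigenvalue zero is handled by quoting
Maier's theorem that a generic metric has no harmonic spinors \cite{maier}.
That theorem needs a substantial argument of its own, either a study of the
metrics whose kernel is stable to first order \cite{maier} or surgery
\cite{adh}.

We keep Dahl's plan of combining a first variation with the rank of $\Sigma M$
and unique continuation, but we allow all deformations of the metric. If a
multiple eigenvalue does not split, then the energy-momentum tensors of its
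eigenspinors vanish. This forces the quotient of any two of them to be a
constant quaternion, which is absurd. The value of the eigenvalue plays no
role. The induction is replaced by the familiar device of minimizing an
integer.

The variation formula we use is due to Bourguignon and Gauduchon \cite{bg}. The
closest relatives of the quotient argument known to us concern harmonic spinors
in even dimensions. They are the use of the Wronskian of two sections in
deforming theta-characteristics \cite{nagaraj}, and the formula of Ammann and
Dahl \cite{ammann-dahl} relating the energy-momentum tensor of a pair
$\Phi,\Psi$ to the gradient of $|\Phi|^2/|\Psi|^2$. That high multiplicity
produces eigenspinors with zeros is noted, for instance, in
\cite{hermann-thesis}.

\begin{remark}\label{remark}
Theorem~\ref{Mainthm} also holds if $M$ is disconnected. In that form it
contains Maier's theorem, as one sees by applying it to $M\sqcup M$. For
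completeness we prove the remark at the end of the note; the connected case
does not depend on it.
\end{remark}

\section{Metric deformations and Dirac eigenvalues}

Fix a metric $g$, and use it to define $H^1$ and the inner product
$(\phi,\psi)=\int_M\la\phi,\psi\ra\,d\mu$ on $L^2$. For another metric $\hat g$
let $b$ be the positive $g$-symmetric endomorphism of $TM$ with
$\hat g(bX,bY)=g(X,Y)$. It carries $g$-orthonormal frames $(e_i)$ to
$\hat g$-orthonormal frames $\hat e_i=be_i$, and thereby identifies the two
spinor bundles \cite{bg}. In the trivialization given by a local oriented
frame, the usual expression for the Dirac operator reads
\begin{equation}\label{local}
D_{\hat g}\phi=\sum_i e_i\cdot\partial_{\hat e_i}\phi
+\frac14\sum_{i,j,k}\hat\Gamma_{ijk}\,e_i\cdot e_j\cdot e_k\cdot\phi,
\qquad
\hat\Gamma_{ijk}=\hat g(\hat\nabla_{\hat e_i}\hat e_j,\hat e_k).
\end{equation}
The coefficients are smooth functions of $\hat g$ and its first derivatives.
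Hence $D_{\hat g}:H^1\to L^2$ depends continuously, in operator norm, on
$\hat g$ in the $C^1$-topology.

Let $I$ be a bounded open interval whose endpoints are not eigenvalues of $D$,
and let $C$ be the circle with diameter $I$. Invertibility is an open condition
and $C$ is compact, so
$$
P_{\hat g}=\frac1{2\pi i}\oint_C(z-D_{\hat g})^{-1}\,dz\ :\ L^2\to H^1
$$
is defined and continuous for $\hat g$ near $g$. It projects onto the sum of
the eigenspaces of $D_{\hat g}$ with eigenvalues in $I$. Nearby projections
have equal rank, and we obtain the following well-known fact (compare
\cite{baer,kato}).

\begin{lemma}\label{lemma-count}
The total multiplicity of the eigenvalues of $D_{\hat g}$ in $I$ is constant
for $\hat g$ in a $C^1$-neighbourhood of $g$.
\end{lemma}

Now let $g^t=g+th$ for a smooth symmetric tensor $h$, and put $D^t=D_{g^t}$. By
(\ref{local}) the derivative $D'=\lim_{t\to0}(D^t-D)/t$ exists in the norm of
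operators $H^1\to L^2$. The formula of \cite{bg} gives, at every point,
\begin{equation}\label{variation}
\la D'\phi,\phi\ra
=-\frac12\sum_{i,j}h(e_i,e_j)\la e_i\cdot\nabla_{e_j}\phi,\phi\ra .
\end{equation}
We recall the verification. Choose the frame with $\nabla e_i=0$ at the point in
question. The derivative of $e_i^t$ at $t=0$ is
$-\frac12\sum_jh(e_i,e_j)e_j$, so the first sum in (\ref{local}) yields the
right-hand side of (\ref{variation}). In the second sum, a product
$e_i\cdot e_j\cdot e_k$ with a repeated index is a vector, and contributes
nothing to $\la D^t\phi,\phi\ra$. The other terms add up to
$\frac18c^t\,e_1\cdot e_2\cdot e_3\cdot\phi$, where
$c^t=\sum\varepsilon_{ijk}\,g^t([e_i^t,e_j^t],e_k^t)$. At our point the
derivative of $c^t$ at $t=0$ is
$$
\frac12\sum_{i,j,k}\varepsilon_{ijk}
\big((\nabla_{e_j}h)(e_i,e_k)-(\nabla_{e_i}h)(e_j,e_k)\big),
$$
which is zero since $h$ is symmetric.

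We regard the \emph{energy-momentum tensor} of a spinor field $\phi$ as the
function
$$
Q_\phi(X)=\la X\cdot\nabla_X\phi,\phi\ra,\qquad X\in TM.
$$
We say that an eigenvalue $\lambda$ of $D$ \emph{does not split} if it lies in
a bounded open interval $I$ with the following two properties. The closure of
$I$ contains no other eigenvalue of $D$; and for each $h$ and all sufficiently
small $t$, the spectrum of $D^t$ meets $I$ in a single point $\lambda^t$.

\begin{lemma}\label{lemma-Q}
If $\lambda$ does not split, then $Q_\phi/\|\phi\|^2$ is the same for all
non-zero $\phi\in E_\lambda$.
\end{lemma}

\begin{proof}
Take $h=f\,X^\flat\otimes X^\flat$ for a function $f$ and a vector field $X$,
and put $\phi^t=P_{g^t}\phi$. Then $D^t\phi^t=\lambda^t\phi^t$, and
$\phi^t\to\phi$ in $H^1$ as $t\to0$. Since $D$ is symmetric,
$$
((D^t-D)\phi^t,\phi)=(\lambda^t-\lambda)(\phi^t,\phi).
$$
Dividing by $t$ and using (\ref{variation}) we get
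$$
\lim_{t\to0}\frac{\lambda^t-\lambda}{t}
=\frac{(D'\phi,\phi)}{\|\phi\|^2}
=-\frac12\int_Mf\,\frac{Q_\phi(X)}{\|\phi\|^2}\,d\mu .
$$
The left-hand side does not involve $\phi$, and $f$ and $X$ are arbitrary.
\end{proof}

\section{Proof of Theorem \ref{Mainthm}}

The next lemma is the heart of the argument. It applies equally to
$\lambda=0$ and to $\lambda\neq0$.

\begin{lemma}\label{lemma-split}
An eigenvalue which does not split is simple.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ does not split and that $\dim_\Qu E_\lambda\geq2$. For
any $x\in M$ the fibre $\Sigma_xM$ is one-dimensional, so some non-zero
$\chi\in E_\lambda$ has $\chi(x)=0$. Then $Q_\chi$ vanishes on $T_xM$. As $x$
is arbitrary, Lemma~\ref{lemma-Q} gives
\begin{equation}\label{Qzero}
Q_\phi=0\quad\text{for all }\phi\in E_\lambda .
\end{equation}

Choose $\phi,\psi\in E_\lambda$ linearly independent over $\Qu$, and an open
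ball $B$ on which $\psi$ has no zeros. On $B$ we can write $\phi=\psi u$ with a
smooth function $u:B\to\Qu$. For each constant $q\in\Qu$ the spinor
$\phi+\psi q$ lies in $E_\lambda$ and equals $\psi(u+q)$ on $B$. By
(\ref{Qzero}) and the Leibniz rule,
$$
0=Q_{\phi+\psi q}(X)
=|u+q|^2\,Q_\psi(X)+\la X\cdot\psi\,du(X),\,\psi(u+q)\ra ,
$$
and here $Q_\psi(X)=0$. At a given point of $B$, the spinor $\psi(u+q)$ runs
through the whole fibre as $q$ runs through $\Qu$. Therefore
$X\cdot\psi\,du(X)=0$ for every $X$, so $du=0$ and $u$ is a constant. The
eigenspinor $\phi-\psi u$ vanishes on $B$, hence on $M$ by unique continuation.
This contradicts the independence of $\phi$ and $\psi$.
\end{proof}

For $k\geq1$ let $S^k(M)$ be the set of metrics for which all Dirac eigenvalues
in $[-k,k]$ are simple.

\begin{prop}\label{prop-open-and-dense}
Each $S^k(M)$ is $C^1$-open and $C^\infty$-dense in $R(M)$.
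\end{prop}

\begin{proof}
For a metric $g$ let $\lambda_1,\dots,\lambda_m$ be the distinct eigenvalues in
$[-k,k]$, with multiplicities $p_1,\dots,p_m$, and put $d(g)=\sum_j(p_j-1)$.
This is a non-negative integer, and $S^k(M)=\{d=0\}$.

Choose a bounded open interval $I\supset[-k,k]$ whose closure contains no
further eigenvalues of $D_g$, and open intervals $I_j\subset I$ around the
$\lambda_j$ with disjoint closures. Apply Lemma~\ref{lemma-count} to $I$ and to
each $I_j$. For $\hat g$ in a $C^1$-neighbourhood of $g$, the eigenvalues of
$D_{\hat g}$ in $I_j$ have total multiplicity $p_j$, and there are no others in
$I$. If $n_j(\hat g)\geq1$ is the number of distinct ones in $I_j$, then
\begin{equation}\label{defect}
d(\hat g)\leq\sum_j\big(p_j-n_j(\hat g)\big)\leq d(g).
\end{equation}
In particular $\{d=0\}$ is $C^1$-open.

Given a non-empty $C^\infty$-open set $U\subset R(M)$, choose $g\in U$ with
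$d(g)$ as small as possible. For each $h$ and all small $t$ the metric $g+th$
lies in $U$. It thus gives equality throughout (\ref{defect}), which means that
$n_j(g+th)=1$ for all $j$. So none of the $\lambda_j$ splits, and
$g\in S^k(M)$ by Lemma~\ref{lemma-split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mainthm}]
We have $S(M)=\bigcap_{k\geq1}S^k(M)$, and
Proposition~\ref{prop-open-and-dense} applies.
\end{proof}

\begin{proof}[Proof of Remark \ref{remark}]
Connectedness was used only after (\ref{Qzero}). Without it, we exclude
(\ref{Qzero}) by a known argument, for which see \cite{maier} and
\cite[Section~3]{hermann}.

Mark a point in each component. The metrics whose Cotton tensor is non-zero at
all marked points form a $C^\infty$-open set. This set contains a metric $g_1$
which is a non-round Berger metric near these points. It is dense, because the
Cotton tensor of $(1-t)g+tg_1$ at a point is real analytic in $t\in[0,1]$. So in
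the proof of Proposition~\ref{prop-open-and-dense} we may assume that $U$
consists of such metrics.

If the minimizer $g$ had a multiple eigenvalue $\lambda\in[-k,k]$, then
(\ref{Qzero}) would give a non-zero $\psi\in E_\lambda$ with $Q_\psi=0$. Since
$\lambda|\psi|^2=\sum_iQ_\psi(e_i)$, we have $D\psi=0$. On the set where
$\psi\neq0$ put $w=\log|\psi|$ and $\sigma=e^{-w}\psi$. The spinor connection
of $e^{2w}g$ is
$\hat\nabla_X=\nabla_X-\frac12X\cdot\grad w\cdot{}-\frac12X(w)$, so
$$
\la X\cdot\hat\nabla_X\sigma,\sigma\ra=e^{-2w}Q_\psi(X)=0,\qquad
\sum_ie_i\cdot\hat\nabla_{e_i}\sigma=e^{-w}D\psi=0 .
$$
As $|\sigma|=1$, we can write $\hat\nabla_X\sigma=A(X)\cdot\sigma$ for an
endomorphism $A$ of the tangent bundle. By the first equation $A$ is skew, say
$A(X)=v\times X$. The second then reads $v\cdot\sigma=0$, so $A=0$. Thus
$e^{2w}g$ has a parallel spinor, so it is Ricci-flat, and hence flat. The
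Cotton tensor of $g$ therefore vanishes wherever $\psi\neq0$. By unique
continuation this set is dense in some component, contrary to the choice
of $U$.
\end{proof}

\end{document}
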